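\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{coro}{Corollary}
\newtheorem{theo}{Theorem}
\newenvironment{demo}{\par\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The nodal defect as a magnetic index\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the nodal--magnetic theorem of Berkolaiko and Colin de Verdi\`ere
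from graphs to manifolds and domains of any dimension. If an eigenfunction has
$\mu$ nodal domains and $n$ is the smallest label of its eigenvalue, then
$n-\mu$ is the number of directions in which the $n$-th eigenvalue increases
under magnetic potentials that are pure gauge in each nodal domain.
The eigenvalue may be multiple and the nodal set may be singular.
On graphs, we remove the hypothesis that the eigenfunction has no zero.
\end{abstract}

\section{Introduction}

Consider a Schr\"odinger operator on a connected graph with first Betti number
$\beta$. Suppose that its $n$-th eigenvalue is simple, and that the eigenfunction
has no zero and changes sign along $\nu$ edges. Berkolaiko \cite{Be} and
Colin de Verdi\`ere \cite{CdV} proved that this eigenvalue, as a function of the
magnetic field, has a non-degenerate critical point of Morse index $\nu-(n-1)$.
Let $\Omega$ be the graph left after deleting the $\nu$ edges, and $\mu$ its number
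of components. By Euler's formula, the number of {\it positive} directions of the
Hessian is
\begin{equation}\label{equ:graph}
\beta-\nu+(n-1)=n-\mu+b_1(\Omega).
\end{equation}
The extension to manifolds of higher dimension is put forward as a goal in
\cite[Appendix B]{CdV}, where the circle is treated. We carry it out here:
the right-hand side of (\ref{equ:graph}) is the right count in every dimension,
provided the field is carried by the nodal set.

The earlier extensions that we know of are one-dimensional. They concern metric
graphs \cite{BW}, non-real critical points for generic matrices \cite{AG,ABG}, and
the relation with a form on the cycle space \cite{BBG}. In higher dimension,
$n-\mu$ is known to be the Morse index of an energy on equipartitions, in generic
cases \cite{BKS}, and of a two-sided Dirichlet-to-Neumann map \cite{CJM,BCM,BCHS}.
The version in \cite{BCHS} allows multiple eigenvalues, for planar domains or
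smooth nodal sets. Berkolaiko and Kuchment \cite{BK} identify spectral shifts with
Morse indices for abstract families $S+K^*K$, and Aharonov--Bohm fields are related
to minimal partitions in \cite{HH}. We use the Dirichlet-to-Neumann idea, in a weak
form that needs no regularity (Lemma \ref{lemm:index}). As in \cite{CdV}, we compare
the magnetic Hessian with the quadratic form of the operator by an orthogonal
splitting.

The results are stated in Section \ref{sec:statement}. Sections \ref{sec:Q} and
\ref{sec:hess} settle the case of a simple eigenvalue. Sections \ref{sec:upper} and
\ref{sec:lower} deal with an arbitrary eigenvalue, for which there is no Hessian.
Graphs are treated in Appendix \ref{sec:graphs}.

\section{Notation}

Let $M$ be a connected open subset of a closed smooth Riemannian manifold of
dimension at least $2$, and $V$ a smooth real function on that manifold. Thus $M$
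can be a closed manifold, or any bounded Euclidean domain with Dirichlet conditions.
We put $\cH=H^1_0(M)$. The norms of $\cH$ and of its dual are both written
$\|\cdot\|$.

A {\it potential} is a bounded measurable real 1-form $A$ on $M$. Spaces of
potentials carry the norm $\|A\|_\infty$. Let $\lambda_1(A)\le\lambda_2(A)\le\cdots$
be the eigenvalues of the Hermitian form
\[ q_A(f,g)=\int_M (df-iAf)\cdot\overline{(dg-iAg)}+Vf\bar g ,\qquad f,g\in\cH .\]
They are even functions of $A$. They do not change if we add to $A$ a
{\it pure gauge}, that is, a potential $dg$ with $g$ locally Lipschitz on $M$.
We write $q=q_0$ and $q_A(f)=q_A(f,f)$.

We fix an eigenvalue $\lambda$ of $q$, with eigenspace $\cE$, and a real normalized
eigenfunction $\phi\in\cE$. Let $n$ be the {\it smallest} integer with
$\lambda_n(0)=\lambda$, and put $\Lambda_n(A)=\lambda_n(A)$.
The nodal domains $\Omega_1,\dots,\Omega_\mu$ are the components of
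$\Omega=\{\phi\neq0\}$. The nodal set is the union of
\[ S=\{\phi=0,\ d\phi=0\}\qquad\text{and}\qquad\Gamma=\{\phi=0,\ d\phi\ne0\}. \]
On the hypersurface $\Gamma$ we use the measure $m=|d\phi|\,{\rm vol}_\Gamma$.
We write $s$ for the sign of $\phi$. Finally, we put
\[ \cA=\{\text{potentials $A$ with $A=d\chi$ on $\Omega$, for some $\chi$ locally
Lipschitz on }\Omega\}. \]
The function $\chi$ may jump across the nodal set, and this is where the field $dA$
lives. A typical element of $\cA$ is $s\,d\theta$ with $\theta$ smooth. It imposes
a phase jump $2\theta$ across $\Gamma$.

\section{Statement of the results}\label{sec:statement}

The Morse index $\ind$ of a quadratic form is the supremum of the dimensions of the
subspaces on which it is negative definite. Its {\it coindex} is the Morse index of
the opposite form. When $\lambda$ is multiple, $\Lambda_n$ is in general not
differentiable, and we count directions in the manner of Krasnoselskii's genus.

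\begin{defi}
Let $F$ be an even function on a real normed space. The {\rm coindex of $F$ at $0$}
is the supremum of the integers $k\geq 1$ such that every neighbourhood of $0$
contains the image of an odd continuous map $S^{k-1}\to\{F>F(0)\}$.
It is $0$ if there is no such $k$.
\end{defi}

At a non-degenerate critical point in finite dimension, this is the coindex of the
Hessian. Our main result makes no assumption on $\lambda$ or on $\phi$.

\begin{theo}\label{theo:main}
Let $\cB$ be any vector space of potentials containing $\cA$, and let
$\ell=\dim\cB/\cA$, which may be infinite.
\begin{enumerate}
\item[(i)] The coindex at $0$ of $\Lambda_n$ on $\cB$ is $n-\mu+\ell$. In particular,
on $\cA$ it is the nodal defect $n-\mu$.
\item[(ii)] If $\lambda$ is simple, $\Lambda_n$ is smooth near $0$ and has a critical
point there. Its Hessian on $\cB$ has coindex $n-\mu+\ell$, and the kernel of this
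Hessian consists exactly of the pure gauges.
\end{enumerate}
\end{theo}

\begin{rem}
Take for $\cB$ the space of all potentials whose field $dA$ is supported in the
nodal set. Then $\cB/\cA$ is the space of classes in $H^1(\Omega,\R)$ that have a
bounded representative. If $M$ is closed and $S$ is empty, then $\ell=b_1(\Omega)$
and we obtain the right-hand side of (\ref{equ:graph}). For the space of all
potentials the coindex is infinite, so some restriction on the field is necessary.
\end{rem}

\begin{coro}\label{coro:sharp}
We have $\mu=n$ if and only if $0$ is a local maximum of $\Lambda_n$ on $\cA$.
In that case it is a global maximum.
\end{coro}

Arbitrary smooth fields also detect the defect, once the response of the nodal
domains is subtracted. Let $\lambda_1(\Omega_j,A)$ be the lowest eigenvalue of $q_A$
on $H^1_0(\Omega_j)$.

\begin{theo}\label{theo:smooth}
If $\lambda$ is simple, the function
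\[ A\longmapsto\sum_{j=1}^\mu\Big(\int_{\Omega_j}\phi^2\Big)\,
\lambda_1(\Omega_j,A)-\Lambda_n(A), \]
on the space of smooth compactly supported 1-forms, has a critical point of Morse
index $n-\mu$ at $A=0$.
\end{theo}

For graphs, let $G=(X,E)$ be finite and connected. Let $H$ be a real symmetric matrix
whose off-diagonal entries are negative on the edges and zero elsewhere. The magnetic
operator $H_\alpha$ has entries $h_{x,y}e^{i\alpha_{x,y}}$, where $\alpha$ is a real
1-form on $G$.

\begin{theo}\label{theo:graph}
Let $\lambda_n$ be a simple eigenvalue of $H$, with real eigenvector $\phi$, and let
$\nu$ be the number of edges $\{x,y\}$ with $\phi(x)\phi(y)<0$. Split the zero set of
$\phi$ into the set $Z_1$ of zeros adjacent to the support of $\phi$ and the remainder
$Z_2$. Let $E_0$ be the set of edges containing a zero, and $H_2$ the principal
submatrix of $H-\lambda_n$ on $Z_2$. Then the critical point $\alpha=0$ of
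$\lambda_n(H_\alpha)$, modulo gauge transforms, has Morse index
\[ \nu-(n-1)+\#Z_1+\ind H_2 \]
and nullity $\ \#E_0-2\,\#Z_1-\#Z_2+\dim\ker H_2$.
\end{theo}

If there is no zero, this is the theorem of \cite{Be,CdV}. If there is a single zero,
of degree $k$, the nullity is exactly $k-2$; a lower bound was given in
\cite[Appendix C]{CdV}. For a multiple eigenvalue {\it of a graph} we obtain only an
inequality, and equality can fail (Appendix \ref{sec:graphs}).

\medskip
{\bf Normalization:} {\it from now on we subtract $\lambda$ from $V$, so that
$\lambda=0$. The form $q$ then has Morse index $n-1$ and kernel $\cE$.}
\medskip

Here is an outline of the proof. The second-order variation of the eigenvalue
splits as $h_0-Q$. The form $h_0\geq0$ is the contribution of the nodal domains, and
it vanishes exactly on $\cA$. The form $Q$ acts on distributions carried by the nodal
set. It is essentially the inverse of the two-sided Dirichlet-to-Neumann map, and its
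Morse index is $n-\mu$. This gives (ii). For (i), the upper bound comes from $n-\mu$
odd equations on $A$ which force $\Lambda_n(A)\le0$. For the lower bound we add a
small, rapidly oscillating phase jump. It is almost invisible to $\phi$, which
vanishes on $\Gamma$, but it raises the energy of the rest of $\cE$.

\section{The quadratic form $Q$}\label{sec:Q}

In this section and the next one, $\cH$ and $\cE$ consist of real functions.
We use Aronszajn's theorem \cite{Ar}: a non-zero eigenfunction does not vanish to
infinite order at any point. The first lemma is classical (see \cite{CF}).

\begin{lemm}\label{lemm:sing}
The set $S$ lies in a countable union of submanifolds of codimension $2$, and
$C_c^\infty(M\setminus S)$ is dense in $\cH$.
\end{lemm}
\begin{demo}
At $x\in S$, the leading Taylor polynomial of $\phi$ in a chart has degree $k\ge2$ and
is harmonic for the metric frozen at $x$. One of its derivatives $\partial^\gamma$ of
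order $k-2$ is a non-zero traceless quadratic form, hence has rank at least $2$. So
$d\,\partial^\gamma\phi$ vanishes at $x$ and its differential has rank at least $2$
there. Countably many charts and multi-indices suffice, which gives the first claim.
It follows that $S$ has capacity zero, and removing a relatively closed set of
capacity zero does not change $H^1_0$ \cite[Chapter 2]{HKM}.
\end{demo}

In particular the nodal set has measure zero. A locally Lipschitz function $\zeta$ on
$\Omega$ with bounded differential has limits $\zeta_\pm$ on $\Gamma$ from the sides
$\pm\phi>0$. For $w\in\cH$ with compact support in $M\setminus S$, Green's formula
gives
\begin{equation}\label{equ:green}
\int_\Omega d\phi\cdot d(\zeta w)+V\phi\zeta w=\int_\Gamma(\zeta_--\zeta_+)\,w\,dm .
\end{equation}
To each potential $A$ we attach the functional $J_A\in\cH^*$ defined by
\[ J_A(w)=\int_M A\cdot(\phi\,dw-w\,d\phi). \]
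If $A=d\chi$ on $\Omega$, then (\ref{equ:green}) gives, for the same $w$,
\begin{equation}\label{equ:jump}
J_A(w)=q(\chi\phi,w)+\int_\Gamma(\chi_+-\chi_-)\,w\,dm .
\end{equation}
Put $\cH_0=H^1_0(\Omega)$ and $\phi_j=\phi\,1_{\Omega_j}$, and let $N$ be the span of
the $\phi_j$.

\begin{lemm}\label{lemm:dir}
The space $\cH_0$ consists of the elements of $\cH$ whose trace on $\Gamma$ vanishes.
For $w\in\cH_0$ and any potential $A$,
\begin{equation}\label{equ:ground}
q(w)-2J_A(w)+\int\phi^2|A|^2\ \geq\ \int_\Omega\phi^2\,|d(w/\phi)-A|^2 .
\end{equation}
On $\cH_0$ the form $q$ is non-negative with kernel $N$. Moreover
$\cH_0\cap\cE=\R\phi$.
\end{lemm}
\begin{demo}
Let $w$ have zero trace. Taking positive and negative parts, we may assume $w\ge0$.
Choose $w_k\in C_c^\infty(M\setminus S)$ converging to $w$. The functions
$\min(w,\max(w_k,0))$ converge to $w$, have zero trace, and have compact support in
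$M\setminus S$, where $\Gamma$ is a closed smooth hypersurface. Hence they belong to
$\cH_0$, and so does $w$. The converse is clear. In particular $\phi$ and the $\phi_j$
lie in $\cH_0$.

For $w=\phi g$ with $g\in C^\infty_c(\Omega)$, we have $q(w)=\int\phi^2|dg|^2$ and
$J_A(w)=\int\phi^2A\cdot dg$, so (\ref{equ:ground}) is an equality. The inequality
passes to the limit by Fatou's lemma. With $A=0$ it shows that $q\ge0$ on $\cH_0$, and
that $q(w)=0$ forces $w/\phi$ to be locally constant. Conversely,
$q(\phi_j,w)=q(\phi,w1_{\Omega_j})=0$ for $w\in\cH_0$. Finally, an element of
$\cH_0\cap\cE$ equals $c\phi$ on $\Omega_1$ for some constant $c$, hence everywhere by
unique continuation.
\end{demo}

Let $(e_k)$ be a real orthonormal eigenbasis of $q$, with eigenvalues
$\lambda_k=\lambda_k(0)$. For $T\in\cH^*$ we put
\[ RT=\sum_{\lambda_k\ne0}\frac{T(e_k)}{\lambda_k}\,e_k\in\cH,\qquad Q(T)=T(RT). \]
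If $T$ vanishes on $\cE$, then $T=q(RT,\cdot)$ and $Q(T)=q(RT)$.
Let $\cT\subset\cH^*$ be the annihilator of $\cH_0$, and $\cT_0$ the annihilator of
$\cH_0+\cE$. By Lemma \ref{lemm:dir} and the Hahn--Banach theorem,
\begin{equation}\label{equ:dense}
\text{the measures $\theta m$, with $\theta\in C_c^\infty(M\setminus S)$, are dense
in $\cT$.}
\end{equation}
The next lemma is our form of the index formula of \cite{CJM,BCM,BCHS}.

\begin{lemm}\label{lemm:index}
The Morse index of $Q$ on $\cT_0$ is $n-\mu$.
\end{lemm}
\begin{demo}
Let $\cW\supset\cE$ be the $q$-orthogonal of $\cH_0$. The map $R$ is an isomorphism of
$\cT_0$ onto a complement of $\cE$ in $\cW$. So we have to compute the Morse index of
$q$ on $\cW$.

If $q$ is negative definite on $Y\subset\cW$, then $q\le0$ on the direct sum
$Y\oplus(N+\cE)$. Hence $\dim Y+\mu+\dim\cE-1\le n-1+\dim\cE$, that is,
$\dim Y\le n-\mu$.

Conversely, let $\cH_1$ be the $L^2$-orthogonal of $N$ in $\cH_0$. The form $q$ is
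coercive on $\cH_1$, so there is a $q$-orthogonal projection $\Pi$ onto $\cH_1$, and
$q(y-\Pi y)\le q(y)$. Applying $1-\Pi$ to the span of $e_1,\dots,e_{n-1}$, we obtain a
negative subspace of dimension $n-1$ which is $q$-orthogonal to $\cH_1$. Since
$\sum\phi_j\in\cE$, orthogonality to $N$ imposes at most $\mu-1$ further conditions.
\end{demo}

\section{The magnetic Hessian}\label{sec:hess}

Expanding $q_A$, we find
\begin{equation}\label{equ:expand}
q_A(f,g)=q(f,g)+i\int A\cdot(\bar g\,df-f\,d\bar g)+\int|A|^2f\bar g .
\end{equation}
We define, whatever the multiplicity,
\[ h(A)=\int\phi^2|A|^2-Q(J_A). \]
If $\lambda$ is simple, analytic perturbation theory \cite[Chapter VII]{Ka} shows that
$\Lambda_n$ is analytic near $0$ and that $\Lambda_n(tA)=t^2h(A)+O(t^4)$. The Hessian
is then $2h$.

We call {\it splitting of $A$} a pair $(u,T)\in\cH_0\times\cT$ such that
$J_A=q(u,\cdot)+T$. Since $J_A$ vanishes on $N$, there is a unique splitting with
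$u\in\cH_1$, and it depends linearly and continuously on $J_A$. In any splitting, $u$
minimizes the left-hand side of (\ref{equ:ground}) over $\cH_0$. The minimum is the
continuous quadratic form
\[ h_0(A)=\int\phi^2|A|^2-q(u). \]
By (\ref{equ:jump}), for $\theta\in C_c^\infty(M\setminus S)$,
\begin{equation}\label{equ:theta}
(\theta|\phi|,\ 2\theta m)\ \text{ is a splitting of }\ s\,d\theta .
\end{equation}

\begin{lemm}\label{lemm:split}
The form $h_0$ is non-negative and vanishes exactly on $\cA$. In particular $\cA$ is
closed. If $J_A$ vanishes on $\cE$, then for any splitting $(u,T)$ we have
$T\in\cT_0$ and
\[ h(A)=h_0(A)-Q(T). \]
\end{lemm}
\begin{demo}
By (\ref{equ:ground}), $h_0(A)\ge0$, and $h_0(A)=0$ implies $A=d(u/\phi)$ on $\Omega$.
The second-order perturbation formula for the simple eigenvalues
$\lambda_1(\Omega_j,0)=0$ gives
\begin{equation}\label{equ:domains}
\sum_j\Big(\int_{\Omega_j}\phi^2\Big)\lambda_1(\Omega_j,tA)=t^2h_0(A)+O(t^4).
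\end{equation}
If $A\in\cA$, the left-hand side vanishes by gauge invariance, so $h_0(A)=0$.

The functionals $T$ and $J_A$ agree on $\cE$. If they vanish there, then
$RJ_A=u+RT$ modulo $\cE$. Hence $Q(J_A)=q(u+RT)=q(u)+2T(u)+Q(T)$, and $T(u)=0$.
\end{demo}

\begin{lemm}\label{lemm:L}
For every integer $\ell'$ with $0\le\ell'\le\ell$, there is a subspace $L\subset\cB$ of
dimension $n-\mu+\ell'$ on which $h$ is positive definite, and such that $J_A$
vanishes on $\cE$ for all $A\in L$.
\end{lemm}
\begin{demo}
Since $\cE$ is finite-dimensional, (\ref{equ:dense}) can be sharpened: every $T\in\cT$
is a limit of measures $2\theta m$ that agree with $T$ on $\cE$. By Lemma
\ref{lemm:index} and (\ref{equ:theta}), there are therefore $n-\mu$ potentials
$s\,d\theta$ whose functionals $2\theta m$ span a negative subspace of $Q$ in $\cT_0$.

Choose also $\ell'$ elements of $\cB$ that are independent modulo $\cA$. The form
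$h_0$ is positive definite on their span, and it does not change if we add elements
of $\cA$ to them. By subtracting suitable potentials $s\,d\theta$, we arrange that
they have splittings with $T\in\cT_0$ as small as we like. On the span of all these
potentials, $h=h_0-Q$ is then an arbitrarily small perturbation of a fixed positive
definite form.
\end{demo}

\noindent{\it Proof of Theorem \ref{theo:main} (ii).--}
Now $\cE=\R\phi$, so every $J_A$ vanishes on $\cE$. By Lemmas \ref{lemm:index} and
\ref{lemm:split}, the coindex of $h$ is at most $n-\mu$ on $\cA$, hence at most
$n-\mu+\ell$ on $\cB$. Lemma \ref{lemm:L} gives equality.

Pure gauges lie in the kernel by gauge invariance. Conversely, let $A$ be in the
kernel of $h_{|\cB}$, with splitting $(u,T)$. Pairing $A$ with $s\,d\theta$ gives
$\int_\Gamma\theta\,RT\,dm=0$ for all $\theta\in C_c^\infty(M\setminus S)$. So
$RT\in\cH_0$, and $(u',0)$ is another splitting, where $u'=u+RT$. It follows that
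$h_0(A)=h(A)=0$, so $A=d\chi$ on $\Omega$ with $\chi=u'/\phi$. Formula
(\ref{equ:jump}) then gives $\chi_+=\chi_-$. Thus $\chi$ is locally Lipschitz on
$M\setminus S$ with bounded differential. By Lemma \ref{lemm:sing}, almost every
segment in a chart misses $S$, so $\chi$ extends to a locally Lipschitz function on
$M$. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{theo:smooth}.--}
By (\ref{equ:domains}), half the Hessian is $h_0(A)-h(A)=Q(T)$, whose Morse index is
at most $n-\mu$. By Lemma \ref{lemm:L} with $\ell'=0$, this value is attained on
bounded potentials. Such a potential is a bounded, almost everywhere limit of smooth
compactly supported forms. Along the approximation $J_A$ converges in $\cH^*$, by
dominated convergence, and so does $T$. Hence the value $n-\mu$ is attained on smooth
forms too. \hfill$\square$

\section{The upper bound for the coindex}\label{sec:upper}

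We now complexify $\cH$ and $\cE$. Let $A=d\chi\in\cA$. Let $z$ be a locally constant
complex function on $\Omega$, with value $z_j$ on $\Omega_j$, and put
\[ \zeta=ze^{i\chi},\qquad f=\zeta\phi\in\cH_0,\qquad T=q_A(f,\cdot). \]
Since $df-iAf=\zeta\,d\phi$, Lemma \ref{lemm:dir} and (\ref{equ:green}) give
\begin{equation}\label{equ:test}
q_A(f)=0,\qquad T(w)=\int_\Gamma(\zeta_--\zeta_+)\,\bar w\,dm ,
\end{equation}
the second formula for $w$ with compact support in $M\setminus S$.
The first one shows that $\lambda_\mu(A)\le0$ for all $A\in\cA$. Hence Corollary
\ref{coro:sharp} follows from Theorem \ref{theo:main} (i).

\begin{prop}\label{prop:upper}
There is an odd continuous map $P$ from a ball around $0$ in $\cA$ to $\R^{n-\mu}$
such that $P(A)=0$ implies $\Lambda_n(A)\le0$.
\end{prop}
\begin{demo}
We write $\epsilon=\|A\|_\infty$; the constants do not depend on $A$. By Lemma
\ref{lemm:sing}, there is a real space $Y\subset C_c^\infty(M\setminus S)$ of dimension
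$n-1$ on which $q$ is negative definite. Let $K\subset M\setminus S$ be a compact set
containing the supports of its elements.

{\it Construction of $P$.} For $c$ real and locally constant on $\Omega$, let
$b(c)\in Y^*$ be given by
\[ b(c)(w)=q(c\phi,w)=\int_\Gamma(c_--c_+)\,w\,dm . \]
Suppose $b(c)=0$. Then $c\phi$ lies in the $q$-orthogonal of $Y$, on which $q\ge0$.
Since $q(c\phi)=0$, we get $c\phi\in\cE$, so $c$ is constant by Lemma \ref{lemm:dir}.
We can therefore write $Y=Y_1\oplus Y_2$, with $\dim Y_1=\mu-1$ and
$\dim Y_2=n-\mu$, in such a way that $c\mapsto b(c)_{|Y_1}$ is an isomorphism modulo
constants. With $\osc c=\max c-\min c$, this gives
\begin{equation}\label{equ:osc}
\osc c\le C\,\|b(c)_{|Y_1}\| .
\end{equation}

Normalize $\chi$ to vanish at a fixed point of each $\Omega_j$. It then depends
linearly on $A$. Cover $K$ by finitely many coordinate boxes in which $\Gamma$ is
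empty or flat, and join each box or half-box to the base point of its nodal domain.
We see that $|\chi|\le C\epsilon$ on $K\cap\Omega$.

By (\ref{equ:test}), the conditions $z_1=1$ and $T_{|Y_1}=0$ form a square linear
system for $z$. At $A=0$ it is invertible, with solution $z=1$. For small $\epsilon$
it therefore has a unique solution $z=1+O(\epsilon)$, continuous in $A$. Changing $A$
into $-A$ conjugates $z$ and $T_{|Y}$. Hence $P(A)=\im T_{|Y_2}$ is odd and continuous.

{\it The real part of $T$ is small on $Y$.} Write $\zeta=\rho e^{i\chi'}$ with
$\rho=|z|$ and $\chi'=\chi+\arg z$. On $\Gamma\cap K$, write $\chi'_\mp=\gamma\pm\eta$.
The functions $\gamma$ and $\eta$ are $O(\epsilon)$ in Lipschitz norm, and we extend
$\gamma$ to $M$ with the same bound. For $w\in Y$ of norm $1$, we have
$\|e^{i\gamma}w-w\|\le C\epsilon$ and
\[ \re T(e^{i\gamma}w)=\re\int_\Gamma(\rho_-e^{i\eta}-\rho_+e^{-i\eta})\,w\,dm
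=\int_\Gamma(\rho_--\rho_+)\cos\eta\ w\,dm . \]
Hence $\re T(w)=b(\rho)(w)+O\big(\epsilon\|T\|+\epsilon\osc\rho\big)$. Taking
$w\in Y_1$ and using (\ref{equ:osc}), we get $\osc\rho\le C\epsilon\|T\|$. Taking then
any $w\in Y$, we get $\|\re T_{|Y}\|\le C\epsilon\|T\|$. So
\begin{equation}\label{equ:small}
P(A)=0\quad\Longrightarrow\quad\|T_{|Y}\|\le C\epsilon\,\|T\| .
\end{equation}

{\it Conclusion.} Assume that $P(A)=0$ and $\Lambda_n(A)>0$, with $\epsilon$ small.
The form $q_A$ is uniformly negative definite on $Y\otimes\C$, and the
$q_A$-orthogonal projection onto this space is uniformly bounded. Since
$\Lambda_n(A)>0$, the form $q_A$ is positive definite on the $q_A$-orthogonal $Y'$ of
$Y$. Write $f=y+f'$ with $y\in Y\otimes\C$ and $f'\in Y'$. Then
$\|y\|\le C\|T_{|Y}\|$. Since $q_A(f)=0$, we also have $q_A(f')=-q_A(y)\le C\|y\|^2$.
The Cauchy--Schwarz inequality on $Y'$ gives $\|q_A(f',\cdot)\|\le C\|y\|$, and so
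\[ \|T\|\le C\|y\|\le C'\|T_{|Y}\| . \]
Together with (\ref{equ:small}), this forces $T=0$. Then $y=0$ and $q_A(f')=0$, so
$f=0$. This contradicts $z_1=1$.
\end{demo}

Suppose that $\ell$ is finite. Since $\cA$ is closed in $\cB$, there is a continuous
linear projection $\pi:\cB\to\cA$. The map $A\mapsto(P(\pi A),\,A-\pi A)$ is odd and
continuous, takes values in a space of dimension $n-\mu+\ell$, and has no zero on
$\{\Lambda_n>0\}$ near $0$. By the Borsuk--Ulam theorem, the coindex of $\Lambda_n$ on
$\cB$ is at most $n-\mu+\ell$.

\section{The lower bound for the coindex}\label{sec:lower}

The next proposition, applied to the spaces $L$ of Lemma \ref{lemm:L}, completes the
proof of Theorem \ref{theo:main} (i).

\begin{prop}\label{prop:lower}
Let $A^1,\dots,A^k$ be a basis of a space $L$ of potentials. Assume that $h$ is
positive definite on $L$, and that each $J_{A^j}$ vanishes on $\cE$. Then there are
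linear maps $\R^k\to L+\cA$, of arbitrarily small norm, that send the unit sphere into
$\{\Lambda_n>0\}$.
\end{prop}
\begin{demo}
We use a large parameter $\xi$ and put
\[ \sigma=\xi^{-1/8},\qquad\tau=\sigma/\xi=\xi^{-9/8},\qquad t=\xi^{-3/2}. \]
Note that $t\ll\sigma\tau$ and $\tau^2\ll t$. Let $\cE'$ be the $L^2$-orthogonal of
$\phi$ in $\cE$, with norm $|\psi|$. All estimates below are uniform in
$v\in S^{k-1}$.

{\it The oscillating potential.} By Lemma \ref{lemm:dir}, no non-zero element of
$\cE'$ vanishes on $\Gamma$. So evaluation at the points of some finite subset of
$\Gamma$ is injective on $\cE'$. This is an open condition, and $\dim\Gamma\ge1$. We
can therefore find $k$ disjoint finite sets $\Gamma_1,\dots,\Gamma_k\subset\Gamma$ with
this property. They are empty if $\cE'=0$.

Around the points $p$ of these sets, take disjoint small neighbourhoods
$U_p\Subset M\setminus S$ with Fermi coordinates $(y,r)$. Here $y\in\Gamma$, and $r$ is
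the signed distance to $\Gamma$, with the sign of $\phi$. Let $g(y)$ be a smooth
function with $|dg|=1$ on $\Gamma\cap U_p$, for instance the distance in $\Gamma$ to a
nearby point. Choose real cut-off functions $a_p(y)$ and $b(r)$, whose product has
compact support in $U_p$, with $a_p(p)\neq0$ and $b=1$ near $0$. We put
\[ \theta_p=a_p(y)\,b(r)\,e^{-\xi|r|}\sin\xi g(y),\qquad
\theta=\tau\sum_{j=1}^k v_j\sum_{p\in\Gamma_j}\theta_p,\qquad B=s\,d\theta\in\cA , \]
and
\[ A^0=\sum v_jA^j,\qquad A=tA^0+B. \]
The map $v\mapsto A$ is linear, $|\theta|\le C\tau$, and $\|A\|_\infty\le C\sigma$.

The normal component $s\,\partial_r\theta$ of $B$ is continuous across $\Gamma$, so
$d^*B$ has no singular part. Off $\Gamma$, the terms of order $\xi^2$ in
$d^*d\theta_p$ cancel up to a factor $O(|r|)$, because $|dg|=1+O(|r|)$. Hence
$|B|+|d^*B|\le C\sigma e^{-\xi|r|/2}$. The trace inequality on the level sets of $r$
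then gives
\begin{equation}\label{equ:B1}
\int(|B|+|d^*B|)\,|w|\le C\tau\|w\|,\qquad w\in\cH .
\end{equation}
Next, $|d\theta_p|^2=\xi^2e^{-2\xi|r|}\big(a_p^2+O(|r|+\xi^{-1})\big)$. So
$\xi^{-1}\int|d\theta_p|^2|\psi|^2$ tends to $\int_\Gamma a_p^2|\psi|^2$. By the choice
of the sets $\Gamma_j$, there is $c>0$ such that, for large $\xi$,
\begin{equation}\label{equ:B2}
\int|B|^2|\psi|^2\ge c\,\sigma\tau\,|\psi|^2,\qquad\psi\in\cE' .
\end{equation}
Finally, $a_p\sin\xi g$ is $O(1)$ in $L^2(\Gamma)$ and $O(\xi^{-1})$ in
$H^{-1}(\Gamma)$, hence $O(\xi^{-1/2})$ in $H^{-1/2}(\Gamma)$. The trace theorem and
integration by parts on $\Gamma$ give
\begin{equation}\label{equ:B3}
\|\theta m\|\le C\sigma t,\qquad\int_\Gamma\theta F=O(\xi^{-\infty})
\ \text{ for $F$ smooth.}
\end{equation}

{\it The form $q_A$ on $\cE'$.} Let $\psi\in\cE'$. In (\ref{equ:expand}), we write
$\int B\cdot\psi\,d\bar w=\int\bar w\,d^*(\psi B)$ and apply (\ref{equ:B1}). This gives
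\begin{equation}\label{equ:psi1}
\|q_A(\psi,\cdot)\|\le C\tau|\psi| .
\end{equation}
The form $\omega=i(\bar\psi\,d\psi-\psi\,d\bar\psi)$ is smooth and coclosed. So
$\int B\cdot\omega=-2\int_\Gamma\theta\,\omega(\partial_r)$, which is
$O(\xi^{-\infty})|\psi|^2$. With (\ref{equ:expand}) and (\ref{equ:B2}), we get
\begin{equation}\label{equ:psi2}
q_A(\psi)\ge(c\,\sigma\tau-Ct)\,|\psi|^2 .
\end{equation}

{\it The form $q_A$ in the direction of $\phi$.} Put $\zeta=e^{is\theta}$,
$f=\zeta\phi$ and $T=q_A(f,\cdot)$. Since $df-iAf=\zeta(d\phi-itA^0\phi)$, we have
\[ q_A(f)=t^2\int\phi^2|A^0|^2 . \]
For $w\in\cH$, with $W=\zeta\bar w$, we also have
\[ T(w)=\int_\Omega(d\phi\cdot dW+V\phi W)-it\int_\Omega A^0\cdot(\phi\,dW-W\,d\phi)
+t^2\int|A^0|^2\phi W . \]
We have $q(\phi,\cdot)=0$, and $\zeta-1$ has compact support in $M\setminus S$. So by
(\ref{equ:green}) the first integral equals $-2i\int_\Gamma\sin\theta\ \bar w\,dm$. In
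the second one, replacing $W$ by $\bar w$ changes the integral by $O(\tau)\|w\|$,
because of (\ref{equ:B1}) and $|\zeta-1|\le C\tau$. Since $\sin\theta=\theta+O(\tau^3)$,
and since $\tau^3$ and $t^2$ are $O(t\tau)$, we obtain
\[ T(w)=-itJ_{A^0}(\bar w)-2i\int_\Gamma\theta\,\bar w\,dm+O(t\tau)\|w\| . \]
We now use (\ref{equ:B3}) and the vanishing of $J_{A^0}$ on $\cE$. For $w\in\cH$ and
$\psi\in\cE'$,
\begin{equation}\label{equ:T}
T(w)=-itJ_{A^0}(\bar w)+O(\sigma t)\|w\|,\qquad|T(\psi)|\le Ct\tau|\psi| .
\end{equation}

{\it Conclusion.} Let $\cE^\perp$ be the $L^2$-orthogonal of $\cE$ in $\cH$. Since
$f\to\phi$ in $L^2$, we have $\cH=\C f\oplus\cE'\oplus\cE^\perp$. On $\cE^\perp$, the
form $q_A=q+O(\sigma)$ is invertible, with Morse index $n-1$ and inverse
$R+O(\sigma)$. Let $\tilde q$ be the Schur complement of this block, a form on
$\C f\oplus\cE'$. By (\ref{equ:psi1}), (\ref{equ:psi2}) and (\ref{equ:T}),
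\begin{align*}
\tilde q(f)&=t^2\Big(\int\phi^2|A^0|^2-Q(J_{A^0})+O(\sigma)\Big)
=t^2\big(h(A^0)+O(\sigma)\big),\\
\tilde q(\psi)&\ge(c\,\sigma\tau-Ct-C\tau^2)\,|\psi|^2,\\
|\tilde q(f,\psi)|&\le Ct\tau\,|\psi| .
\end{align*}
For large $\xi$, the diagonal terms are bounded below by positive multiples of $t^2$
and of $\sigma\tau|\psi|^2$. Moreover $(t\tau)^2/(t^2\sigma\tau)=1/\xi$ tends to $0$.
So $\tilde q$ is positive definite. Therefore $q_A$ is positive definite on a subspace
of codimension $n-1$, and $\Lambda_n(A)>0$.
\end{demo}

\appendix
\section{Graph eigenfunctions with zeros}\label{sec:graphs}

We prove a statement that covers every smooth critical point at a simple eigenvalue,
real or not. Let $H$ be a Hermitian matrix whose off-diagonal entries are non-zero
exactly on the edges of $G$, and put $q(u)=\langle Hu,u\rangle$. Let $H\phi=0$ with
$\|\phi\|=1$, and let $n$ be the smallest label of the eigenvalue $0$. We assume that
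the numbers
\[ a_e=-h_{x,y}\,\overline{\phi(x)}\,\phi(y),\qquad e=\{x,y\}\in E, \]
are real. For a simple eigenvalue, this says exactly that $\alpha=0$ is a critical
point of $\lambda_n(H_\alpha)$.

Let $\nu$ be the number of negative $a_e$, let $Z$ be the zero set of $\phi$, and let
$E_0$ be the set of edges meeting $Z$. For $z\in Z$, let $\rho_z\in\{0,1,2\}$ be the
real dimension of the span of the numbers $h_{z,x}\phi(x)$, $x\sim z$, and put
$\rho=\sum\rho_z$. Let $W$ be the real vector space of the $u\in\C^X$ such that
\[ u(x)\in\R\phi(x)\ \text{ for }x\notin Z,\qquad
\im\big(h_{z,x}\phi(x)\overline{u(z)}\big)=0\ \text{ for }z\in Z,\ x\sim z . \]
We write $\nul$ for the nullity. All dimensions are real.

\begin{prop}\label{prop:graph}
Put $j=\nu+\rho+\ind q_{|W}-2(n-1)$. If the eigenvalue is simple, the critical point
has Morse index $j$, and its nullity modulo gauge transforms is
\[ \#E_0-\#Z-\rho+\nul q_{|W}-1 . \]
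For any multiplicity, there is a space of 1-forms, of dimension at least $j$, on
which $\lambda_n(H_\alpha)<0$ for all small $\alpha\neq0$.
\end{prop}
\begin{demo}
The function $\langle H_\alpha(\phi+u),\phi+u\rangle$ is critical at
$(u,\alpha)=(0,0)$. Its quadratic part is
\[ F(u,\alpha)=q(u)+2\re\langle\dot H\phi,u\rangle+\sum_{e\in E}a_e\alpha_e^2,\qquad
\dot H\phi(x)=i\sum_{y\sim x}h_{x,y}\alpha_{x,y}\phi(y). \]
We compute the inertia of $F$ in two ways.

By gauge invariance, the vectors $(ig\phi,-dg)$, with $g$ real and supported in
$X\setminus Z$, lie in the kernel of $F$. They form a space of dimension $\#X-\#Z$. A
complement is defined by the conditions $u(x)\in\R\phi(x)$ for $x\notin Z$. On this
complement, the middle term of $F$ equals
\[ -2\sum_{z\in Z}\sum_{x\sim z}\alpha_{z,x}\,
\im\big(h_{z,x}\phi(x)\overline{u(z)}\big). \]
This is a pairing of rank $\rho$ between $u$ and the variables $\alpha_e$, $e\in E_0$,
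which occur nowhere else in $F$. Its kernel on the side of $u$ is $W$. Splitting off
$\rho$ hyperbolic planes, we get
\[ \ind F=\nu+\rho+\ind q_{|W},\qquad
\nul F=\#X-\#Z+\#E_0-\rho+\nul q_{|W} . \]

If the eigenvalue is simple, then $\dot H\phi\perp\phi$ and we can complete the square
in $u$. This gives $F=q(u+R\dot H\phi)+h(\alpha)$, where $R$ is the reduced resolvent
and $2h$ is the Hessian of $\lambda_n(H_\alpha)$. Thus $\ind F=2(n-1)+\ind h$ and
$\nul F=2+\nul h$. The gauge directions contribute $\#X-1$ to $\nul h$, and the two
formulae follow.

In general, let $\Pi$ be the orthogonal projection onto $\ker H\ominus\C\phi$. For
small $\kappa>0$, adding $\kappa\|\Pi u\|^2$ to $F$ does not decrease its index. The
$n$-th eigenvalue of $H_\alpha+\kappa\Pi$ is simple at $\alpha=0$. Completing the
square as before, we see that its Hessian has index at least $j$. Finally,
$\lambda_n(H_\alpha)\le\lambda_n(H_\alpha+\kappa\Pi)$.
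\end{demo}

If $H$ and $\phi$ are real, then $\rho=\#Z_1$ and $W=\R^X\oplus i\R^{Z_2}$. The form
$q_{|W}$ is then the direct sum of the real forms of $H$ and $H_2$. This proves Theorem
\ref{theo:graph}.

The genericity assumptions of \cite{ABG} force $\rho_z=2$ at every zero adjacent to
the support, and so they exclude real eigenvectors with zeros. Under these assumptions,
Proposition \ref{prop:graph} gives the index formula of \cite{ABG}. The role of $Z_1$
was seen by Fiedler \cite{Fi} for trees. Inequalities for $\nu$ in the presence of
zeros can be found in \cite{Li}.

For a multiple eigenvalue, the bound $j$ cannot be sharp for every eigenvector. Take
for $H$ the negative of the adjacency matrix of the complete graph on four vertices.
The vectors $(1,1,1,-3)$ and $(1,1,-1,-1)$ both belong to the eigenvalue $\lambda_2=1$,
and they give $j=2$ and $j=3$ respectively. We do not know an exact nodal formula for
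multiple eigenvalues of graphs.

\end{document}
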